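\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\RMlt}{RMlt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\title{Finite simple Bol loops of exponent 2 of every admissible type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumeister, Stein and Stroth proved that the right multiplication group of a finite Bol loop of exponent $2$ is an extension of a $2$-group by a direct product of groups $\PGL_2(q)$, where each $q$ is $9$ or a Fermat prime at least $5$. Examples were known only with $q=5$. We prove that every nonempty such product occurs, and that it occurs for infinitely many simple loops. This answers a question of Nagy and completes the determination of the non-passive finite simple groups.
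\end{abstract}

\maketitle

\section{Introduction}

A \emph{(right) Bol loop} is a loop satisfying $((xy)z)y=x((yz)y)$. It has \emph{exponent $2$} if $x^2=1$ for all $x$. We write $\RMlt(Q)$ for the group generated by the right translations of a loop $Q$, and put
\[\overline{\RMlt}(Q)=\RMlt(Q)/O_2(\RMlt(Q)).\]
Call $q$ \emph{admissible} if $q=9$ or $q\ge5$ is a Fermat prime.

\subsection*{Previous results}
Aschbacher \cite{A} showed that a minimal nonsolvable finite Bol loop of exponent $2$ has $\overline{\RMlt}(Q)\cong\PGL_2(q)$ with $q$ admissible. This was extended to Bruck loops in \cite{AKP}. Nagy \cite{N}, and independently Baumeister and Stein \cite{BS1}, found a simple example of order $96$. Nagy also constructed simple examples of all orders $96\cdot16^k$. All these loops have $\overline{\RMlt}(Q)\cong\PGL_2(5)$, and Nagy asked which almost simple groups can occur.

The strongest restriction known was obtained in the series \cite{BSS,S,BS2}, using the classification of finite simple groups. In exponent $2$ it reads as follows.

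\begin{theorem}[Baumeister, Stein, Stroth; see \cite{BS2}]\label{known}
If $Q$ is a finite Bol loop of exponent $2$, then $\overline{\RMlt}(Q)\cong\PGL_2(q_1)\times\dots\times\PGL_2(q_r)$ for some $r\ge0$ and admissible $q_i$. Moreover $|Q|=2^a\prod_i(q_i+1)$ for some $a$.
\end{theorem}

Whether any $q\neq5$ occurs is stated as an open problem in the introductions of \cite{BSS} and \cite{S}. To my knowledge it has remained open for every such $q$.

\subsection*{New results}
We prove that the list of groups in Theorem \ref{known} is exact, even for simple loops.

\begin{theorem}\label{main}
Let $r\ge1$ and let $q_1,\dots,q_r$ be admissible, repetitions allowed. There are finite simple Bol loops $Q$ of exponent $2$, of arbitrarily large order, with
\[\overline{\RMlt}(Q)\cong\PGL_2(q_1)\times\dots\times\PGL_2(q_r).\]
\end{theorem}

Nagy's loops give the case $r=1$, $q_1=5$. Combining Theorems \ref{known} and \ref{main} yields the following.

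\begin{corollary}
\begin{enumerate}
\item An almost simple group is isomorphic to $\overline{\RMlt}(Q)$ for some finite Bol loop $Q$ of exponent $2$ if and only if it is $\PGL_2(q)$ with $q$ admissible.
\item An odd integer greater than $1$ is the odd part of the order of a finite simple Bol loop of exponent $2$ if and only if it is a product of numbers $(q+1)/2$ with $q$ admissible.
\end{enumerate}
\end{corollary}

Part (1) answers Nagy's question. In the terminology of \cite{BSS}, Theorem \ref{main} shows that $\PSL_2(q)$ is not passive for admissible $q$. By \cite{S}, every other nonabelian finite simple group is passive.

The proof of Theorem \ref{main} uses neither the classification nor a computer. The loops it produces are very large, and we do not determine the least possible orders.

\subsection*{Conventions and plan}
Groups act on the left. Groups, sets and modules are finite, and vector spaces and tensor products are over $\F_2$, unless stated otherwise.

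Let $\Gamma$ act on $X$. A subset $K\subseteq\Gamma$ is \emph{sharp} on $X$ if
\begin{itemize}
\item $1\in K$, $k^2=1$ for all $k\in K$, and $K$ is invariant under conjugation;
\item for all $\xi,\eta\in X$, exactly one $k\in K$ has $k\xi=\eta$.
\end{itemize}
Fix $o\in X$ and let $k_\eta\in K$ send $o$ to $\eta$. Then $\xi\cdot\eta=k_\eta\xi$ makes $X$ a Bol loop of exponent $2$, whose right translations are induced by $K$. This is the usual Baer correspondence; see \cite{A,N}.

We construct $X$ with a map onto the projective line. Pairs of points in one fibre are joined by elements of a normal $2$-subgroup. To treat pairs in different fibres, it suffices to know the action on such pairs modulo a normal subgroup that acts freely on them. Sections \ref{sec:sys}--\ref{sec:twist} show that a wide class of abstract actions arises in this way. Section \ref{sec:pgl} finds a suitable abstract action for $\PGL_2(q)$. Section \ref{sec:simple} passes to simple loops.

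\section{Systems}\label{sec:sys}

Fix a set $\Omega$ with at least three elements. An \emph{edge} is a $2$-element subset of $\Omega$.

A \emph{system} $(J,X,K)$ consists of a $2$-group $J$, a disjoint union $X=\bigsqcup_{x\in\Omega}X_x$ of nonempty $J$-sets, and a set $K\subseteq J$ that is sharp on each $X_x$. For an edge $e=\{x,y\}$ put
\[E_e(X)=\{\{\xi,\eta\}:\xi\in X_x,\ \eta\in X_y\},\qquad E(X)=\bigsqcup_eE_e(X).\]
An \emph{extension} of $(J,X,K)$ is a system $(J',X',K')$ together with a surjective homomorphism $J'\to J$ sending $K'$ into $K$, and an equivariant map $X'\to X$ over $\Omega$.

Let $\Delta$ be a $J$-set with an equivariant map to $E(X)$. The extension \emph{realizes} $\Delta$ if $L=\ker(J'\to J)$ acts freely on $E(X')$ and $E(X')/L\cong\Delta$ as $J$-sets over $E(X)$.

Now let a group $G$ act on $\Omega$, transitively on edges. A \emph{$G$-system} $(\Gamma,X,K)$ consists of a surjection $\Gamma\to G$, $\gamma\mapsto\bar\gamma$, with kernel $J$, a $\Gamma$-set $X$ with an equivariant map to $\Omega$, and a $\Gamma$-invariant set $K\subseteq J$, such that $(J,X,K)$ is a system. Extensions and realizations are defined as above, with $\Gamma$ in place of $J$.

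The next lemma removes $G$ from certain realization problems. Its proof is a version of the Kaloujnine--Krasner embedding.

Let $(\Gamma,X,K)$ be a $G$-system, $e$ an edge, $N$ its stabilizer in $G$, and $\widetilde N$ the preimage of $N$ in $\Gamma$. Let $P$ be a free $(\Z/2^l)G$-module of rank $a$, and put $P_0=(\Z/2^l)^a$. Over $(\Z/2^l)N$ the module $P$ is free of rank $a|G:N|$. So we can fix homomorphisms $\pr_f:P\to P_0$, one for each edge $f$, such that
\begin{equation}\label{coord}
p\longmapsto(\pr_f(gp))_{f,\;g\in N}
\end{equation}
is a bijection $P\to P_0^{|G|}$. Also fix elements $\gamma_f\in\Gamma$ with $\bar\gamma_fe=f$.

\begin{lemma}\label{coind}
Suppose that $\widetilde N$ acts on $E_e(X)\times P$ by a formula
\[\gamma(\sigma,p)=(\gamma\sigma,\ \bar\gamma p+b(\gamma,\sigma)).\]
Let $J$ act on $\Delta_1=E(X)\times P_0$ by
\[j(\gamma_f\sigma,p)=\bigl(j\gamma_f\sigma,\ p+\pr_fb(\gamma_f^{-1}j\gamma_f,\sigma)\bigr)\qquad(\sigma\in E_e(X)).\]
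If an extension $(J_1,X_1,K_1)$ of $(J,X,K)$ realizes $\Delta_1$, then an extension of the $G$-system $(\Gamma,X,K)$ realizes the induced set $\Delta=\Gamma\times_{\widetilde N}(E_e(X)\times P)$.
\end{lemma}

\begin{proof}
Define a $J$-map $\varphi:\Delta\to\Delta_1$ by $\gamma_f(\sigma,p)\mapsto(\gamma_f\sigma,\pr_fp)$. Choose a lift $\hat g$ of each $g\in N$. The products $\gamma_f\hat g$ form a transversal $(t_i)$ of $J$ in $\Gamma$. By \eqref{coord}, the map $\delta\mapsto(\varphi(t_i\delta))_i$ is a bijection of fibres
\begin{equation}\label{fibres}
\Delta_\sigma\longrightarrow\prod_i(\Delta_1)_{t_i\sigma}
\end{equation}
for $\sigma\in E_e(X)$. As $\varphi$ is a $J$-map, this property does not depend on the transversal. It therefore holds for all $\sigma\in E(X)$.

Define the index $i\gamma$ by $Jt_i\gamma=Jt_{i\gamma}$, and put
\begin{align*}
\Gamma'&=\{(\gamma,(j_i)):\ \gamma\in\Gamma,\ j_i\in J_1\text{ lies over }t_i\gamma t_{i\gamma}^{-1}\},\\
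X'&=\{(\xi,(\xi_i)):\ \xi\in X,\ \xi_i\in X_1\text{ lies over }t_i\xi\},\\
K'&=\{(k,(k_i))\in\Gamma':\ k\in K,\ k_i\in K_1\}.
\end{align*}
The product and the action are
\[(\gamma,(j_i))(\gamma',(j_i'))=(\gamma\gamma',(j_ij'_{i\gamma})),\qquad
(\gamma,(j_i))(\xi,(\xi_i))=(\gamma\xi,(j_i\xi_{i\gamma})).\]
The conjugate of $(k,(k_i))$ by $(\gamma,(j_i))$ is $(\gamma k\gamma^{-1},(j_ik_{i\gamma}j_i^{-1}))$. So $K'$ is invariant, and its elements square to $1$.

Given two points of $X'_x$, there are unique $k\in K$ and $k_i\in K_1$ joining their coordinates. Uniqueness in $K$ forces $k_i$ to lie over $t_ikt_i^{-1}$. Hence $K'$ is sharp on $X'_x$.

The kernel of $\Gamma'\to\Gamma$ is $\prod_i\ker(J_1\to J)$. It acts freely on $E(X')$, and \eqref{fibres} identifies the quotient with $\Delta$. This identification is equivariant because $\varphi(t_i\gamma\delta)=t_i\gamma t_{i\gamma}^{-1}\varphi(t_{i\gamma}\delta)$.
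\end{proof}

\section{Linear systems}\label{sec:lin}

A \emph{linear system} is a vector space $V$ with subspaces $W$ and $T_x$ $(x\in\Omega)$ such that $V=W\oplus T_x$ for all $x$. It defines the system $(V,\bigsqcup_xV/T_x,W)$. Let $\pi_x:V\to W$ be the projection with kernel $T_x$. For $e=\{x,y\}$ put $V_e=T_x\cap T_y$.

The linear system is \emph{generic} if the following two conditions hold.
\begin{itemize}
\item[(G1)] For $e=\{x,y\}$ and $u\notin e$ there are linear maps $\kappa\mapsto\kappa^{u,x}\in T_x$ and $\kappa\mapsto\kappa^{u,y}\in T_y$ on $V_e$ with $\kappa^{u,x}+\kappa^{u,y}=\pi_u\kappa$.
\item[(G2)] Choose one $x$ in each edge $e$. The maps $V_e\to W$ given by
\[\kappa\mapsto\pi_u\kappa\quad(u\notin e),\qquad\kappa\mapsto\pi_v\kappa^{u,x}\quad(u,v\notin e)\]
are injective, and the sum of all their images, over all edges $e$, is direct.
\end{itemize}
The choice of $x$ in (G2) is immaterial, since $\pi_v\kappa^{u,y}=\pi_v\kappa^{u,x}+\pi_u\kappa$. Write $W(e)$ for the sum of the images belonging to $e$.

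\begin{lemma}\label{linear}
Let $A$ and $P$ be vector spaces, and let $\psi_e:A\to P$ be a linear map for each edge $e$. There are a generic linear system $V$ and a linear surjection $\mu:V\to A$ with the following properties.
\begin{enumerate}
\item $\mu$ vanishes on $W$ and on all $\kappa^{u,x}$, and maps $V_e$ isomorphically onto $\ker\psi_e$.
\item As an extension of the system $(A,\Omega,\{0\})$, it realizes $E(\Omega)\times P$ with the action $a(e,p)=(e,p+\psi_ea)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take indeterminates $\alpha_x,b_x$ $(x\in\Omega)$. Order each edge $e=\{x,y\}$, and for $u\notin e$ put
\begin{gather*}
d_e=\alpha_x+\alpha_y,\qquad \rho_{e,u}=(\alpha_u+\alpha_x)/d_e,\\
r_e(b)=(b_x+b_y)/d_e,\qquad\omega_{e,u}(b)=b_u+b_x+\rho_{e,u}(b_x+b_y).
\end{gather*}
We claim that each of the two families
\begin{equation}\label{families}
\{\omega_{e,u},\ \rho_{e,v}\omega_{e,u}\},\qquad\{r_e,\ \omega_{e,u}/d_e\}
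\end{equation}
is linearly independent over $\F_2$; here $e$ runs over all edges and $u,v\notin e$. In any relation, the sum of the terms belonging to $e$ has no pole along $d_e=0$. On the other hand, every nontrivial combination of the $\rho_{e,v}$ has such a pole. In the first family, the coefficient of $b_u$ therefore excludes the terms $\rho_{e,v}\omega_{e,u}$, and then the coefficient of $b_y$ excludes the terms $\omega_{e,u}$. In the second family, the coefficient of $b_u$ excludes $\omega_{e,u}/d_e$, and then $r_e$ is excluded as well. This proves the claim.

Specialize the $\alpha_x$ and $b_x$ to elements of a finite field $F$ of characteristic $2$ so that all $d_e\ne0$ and both families remain independent. Fix a nonzero linear map $\tau:F\to\F_2$, and write $\tau$ also for $\tau\otimes1$. Regard the second family as a family of $F$-linear forms on $F^\Omega$. Their composites with $\tau$ are linearly independent. So there is a family $h=(h_x)$ of linear maps $A\to F\otimes P$ with
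\begin{equation}\label{interp}
\tau\circ r_e(h)=\psi_e,\qquad\tau\circ(\omega_{e,u}(h)/d_e)=0.
\end{equation}
Put $g_x(a)=(b_x\otimes a,h_xa)$, and define
\begin{gather*}
W=(F\otimes A)\oplus(F\otimes P),\qquad Z=(F\otimes A)\oplus(\ker\tau\otimes P),\\
V=W\oplus Z\oplus A,\qquad\pi_x(w,z,a)=w+\alpha_xz+g_x(a).
\end{gather*}
Let $T_x=\ker\pi_x$ and $\mu(w,z,a)=a$.

An element $\kappa=(w,z,a)$ of $T_x$ lies in $T_y$ exactly when $z=r_e(g)a$. By \eqref{interp}, this vector lies in $Z$ exactly when $\psi_ea=0$. For $\kappa\in V_e$ we have $\pi_u\kappa=\omega_{e,u}(g)a$, so $s=\pi_u\kappa/d_e$ lies in $Z$. Set
\[\kappa^{u,x}=(\alpha_xs,s,0),\qquad\kappa^{u,y}=(\alpha_ys,s,0).\]
This gives (G1) and (1). Moreover $\pi_v\kappa^{u,x}=\rho_{e,v}\pi_u\kappa$. Projecting to $F\otimes A$ and using the first family in \eqref{families}, we obtain (G2).

Finally, identify $V/T_x$ with $W$ by $\pi_x$. To $(\xi,\eta)\in V/T_x\times V/T_y$ assign the image under $\tau$ of the $F\otimes P$-component of $(\xi+\eta)/d_e$. This map onto $P$ has regular orbits of $\ker\mu=W\oplus Z$ as its fibres. The element $(0,0,a)$ changes its value by $\psi_ea$. This proves (2).
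\end{proof}

\begin{lemma}\label{complete}
Let $U$ be a vector space with subspaces $U_x$ $(x\in\Omega)$ and a nonempty family of subspaces $C_i$. Suppose that $U_x\cap U_y=0$ for $x\ne y$, and $U_x\cap C_i=0$ for all $x,i$. For each edge $e=\{x,y\}$ let $\lambda_e$ be a linear functional on $U$ vanishing on $U_x+U_y$. Then one can enlarge $U$, $U_x$ and $C_i$, and extend the $\lambda_e$ to nonzero functionals, so that
\[U=U_x\oplus C_i,\qquad\ker\lambda_e=U_x\oplus U_y.\]
\end{lemma}

\begin{proof}
For each edge $e=\{x,y\}$ choose an ordering and a complement $Y_e$ to $U_x+U_y$ in $U$. Let $\widehat U$ be the direct sum of $U$ and new copies $\widehat Y_e$ of the $Y_e$. For $v\in Y_e$, adjoin $\hat v$ to $U_x$ and $\hat v+v$ to $U_y$. Doing this for all edges gives subspaces $\widehat U_x$. They still meet each other and the $C_i$ trivially.

Define a functional $\ell$ on $\widehat U$ by $\ell(U)=0$ and $\ell(\hat v)=\lambda_e(v)$ for $v\in Y_e$. Every $v\in U$ is then a sum $v_x+v_y$ with $v_x\in\widehat U_x$, $v_y\in\widehat U_y$ and $\ell(v_x)=\lambda_e(v)$.

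Take $d>\dim\widehat U$. Embed $\widehat U$ in $\F_2^{2d}$, extend $\ell$ to a nonzero functional, and extend scalars to $\overline{\F}_2$. We want $d$-dimensional subspaces $\widetilde U_x\supseteq\widehat U_x$ and $\widetilde C_i$, with $C_i\subseteq\widetilde C_i\subseteq\ker\ell$, such that
\[\widetilde U_x\cap\widetilde U_y=0\quad(x\neq y),\qquad\widetilde U_x\cap\widetilde C_i=0.\]
The possible choices form a product of Grassmannians, which is irreducible. Each displayed condition is open. Each can be met on its own: choose $\widetilde U_y$, or $\widetilde C_i$, meeting $\widehat U_x$ trivially, and then a complement containing $\widehat U_x$. So all conditions can be met at once, by subspaces defined over a finite field $F$. From now on take $F$-points.

Choose a linear map $\tau:F\to\F_2$ with $\tau(1)=1$. Replace $U$ by $\ker(\tau\ell)\subseteq F^{2d}$, $U_x$ by $\widetilde U_x\cap\ker(\tau\ell)$, and $C_i$ by $\widetilde C_i$. Put $\lambda_e(v)=\tau\ell(v_x)$, where $v=v_x+v_y\in\widetilde U_x\oplus\widetilde U_y$. Since $\widetilde C_i\subseteq\ker\ell$, the functional $\tau\ell$ is nonzero on each $\widetilde U_x$. The assertions follow.
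\end{proof}

For the rest of this section and the next, $V$ is a generic linear system in which each $T_x+T_y$ $(x\ne y)$ is a hyperplane. Let $\beta_e$ be the functional with kernel $T_x+T_y$. Thus $V$ has two orbits on the pairs $(v+T_x,\bar v+T_y)$, distinguished by $\beta_e(v+\bar v)$.

Let $V'$, with data $W',T'_x,\pi'_x,\mu$, be given by Lemma \ref{linear} for $A=\F_2$ and $P=0$. Then $T'_x+T'_y=V'$ and $V'_e=\{0,z_e\}$, where $\mu(z_e)=1$.

\begin{lemma}\label{bracket}
Fix an edge $e_0$. There are a vector space $U$, subspaces $U_x$ $(x\in\Omega)$ and $C_w$ $(w\in W)$, linearly independent functionals $\lambda_e$ on $U$, and a bilinear map $[\ ,\ ]:V\times V'\to U$ such that:
\begin{enumerate}
\item $U=U_x\oplus C_w$, and $\ker\lambda_e=U_x\oplus U_y$ for $e=\{x,y\}$;
\item $[T_x,T'_x]\subseteq U_x$, $\ [W,W']=0$, and $[V,W']+[w,V']\subseteq C_w$;
\item $\lambda_e[v,z_e]=\beta_e(v)$ if $e=e_0$, and $\lambda_e[v,z_e]=0$ otherwise.
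\end{enumerate}
\end{lemma}

\begin{proof}
In $V\otimes V'$ put $M_x=T_x\otimes T'_x$ and $M_*=W\otimes W'$. For $e=\{x,y\}$, $u\notin e$ and $\kappa\in V_e$ put
\begin{align*}
s_{u,x}(\kappa)&=\kappa\otimes z_e^{u,x}+\kappa^{u,x}\otimes z_e\in M_x,\\
d_u(\kappa)&=s_{u,x}(\kappa)+s_{u,y}(\kappa)=\kappa\otimes\pi'_uz_e+\pi_u\kappa\otimes z_e.
\end{align*}
Let $R_e$ be spanned by all $\kappa\otimes z_e$, $s_{u,x}(\kappa)$ and $s_{u,y}(\kappa)$. Put $R=M_*+\sum_eR_e$. For either choice of $x\in e$, each $r_e\in R_e$ can be written as
\begin{equation}\label{re}
r_e=\kappa\otimes z_e+\sum_{u\notin e}s_{u,x}(\kappa_u)+\sum_{u\notin e}d_u(\kappa'_u)
\qquad(\kappa,\kappa_u,\kappa'_u\in V_e).
\end{equation}
Expanding $(\kappa+\pi_u\kappa)\otimes(z_e+\pi'_uz_e)\in M_u$ gives
\begin{equation}\label{inMu}
\kappa\otimes z_e+d_u(\kappa)\in(R\cap M_u)+M_*.
\end{equation}

\emph{Step 1. For every edge $f=\{p,p'\}$,}
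\begin{equation}\label{step1}
R\cap(M_p+M_{p'}+V\otimes z_f)\subseteq(R\cap M_p)+(R\cap M_{p'})+M_*.
\end{equation}
The map $\Pi=\pi_p\otimes\pi'_{p'}+\pi_{p'}\otimes\pi'_p$ kills $M_p$, $M_{p'}$, $M_*$ and $V\otimes z_f$. It maps $R_e$ into $W\otimes W'(e)$, and these spaces are independent. So it suffices to show that every $r_e\in R_e\cap\ker\Pi$ lies in the right side of \eqref{step1}.

This is clear if $e=f$. Otherwise write $w'_u=\pi'_uz_e$, and note that
\[\Pi d_u(\kappa)=(\pi_p+\pi_{p'})\kappa\otimes w'_u+\pi_u\kappa\otimes(w'_p+w'_{p'}).\]

Suppose $e\cap f=\{p'\}$, and take $x=p'$ in \eqref{re}. All terms except the $d_u(\kappa'_u)$ lie in $R\cap M_{p'}$. For $u\ne p$, the coefficient of $w'_u$ in $\Pi r_e$ is $\pi_p\kappa'_u$, so $\kappa'_u=0$. The remaining term $d_p(\kappa'_p)$ is covered by \eqref{inMu}.

Suppose $e\cap f=\emptyset$. Expand $\Pi r_e$ in the basis of $W'(e)$ given by (G2). The coefficient of $\pi'_{p'}z_e^{u,x}$ is $\pi_p\kappa_u$, so all $\kappa_u=0$. For $u\notin f$ the coefficient of $w'_u$ is $(\pi_p+\pi_{p'})\kappa'_u$, so $\kappa'_u=0$ by (G2). The coefficient of $w'_{p'}$ is now $\pi_p(\kappa+\kappa'_p+\kappa'_{p'})$. Hence $\kappa=\kappa'_p+\kappa'_{p'}$, and \eqref{inMu} completes Step 1.

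\emph{Step 2. The images of $M_p$ and $M_{p'}$ modulo $R$ meet trivially. If $v\otimes z_f\in M_p+M_{p'}+R$, then $\beta_f(v)=0$.}

The map $\pi_p\otimes\pi'_{p'}$ is the identity on $M_*$ and kills $M_p+M_{p'}+V\otimes z_f$. So $M_*$ can be deleted from the right side of \eqref{step1}. The first assertion now follows from $M_p\cap M_{p'}=V_f\otimes z_f\subseteq R$. For the second, we get $v\otimes z_f\in M_p+M_{p'}\subseteq(T_p+T_{p'})\otimes V'$.

\emph{Step 3. For $p\in\Omega$ and $w\in W$ we have $M_p\cap(V\otimes W'+w\otimes V'+R)\subseteq R$.}

Choose one $x$ in each edge $e$, with $x=p$ whenever $p\in e$. The vectors $z_e,z_e^{u,x}$, for all $e$ and $u\notin e$, are independent modulo $W'$. To see this, fix $e$ and $v\notin e$, apply $\pi'_x+\pi'_v$ to a relation, and use (G2) in the summand $W'(e)$.

Let $m\in M_p$ be congruent to $\sum_er_e$ modulo $V\otimes W'+w\otimes V'$, with $r_e$ as in \eqref{re}. Apply $\pi_p$ to the first factor and reduce the second modulo $W'$. The image of $\sum_er_e$ lies in $w\otimes(V'/W')$. For an edge $e$ not containing $p$, comparing coefficients gives
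\[\pi_p\kappa_u\in\{0,w\},\qquad
\pi_p\kappa+\sum_u\pi_p\kappa_u^{u,x}+\sum_u\pi_u\kappa'_u\in\{0,w\}.\]
If some $\kappa_u\ne0$, then $w\in\pi_pV_e$, and the second relation contradicts (G2). So all $\kappa_u=0$ for such edges.

Put $M'=V\otimes W'+W\otimes V'$. It contains every $d_u(\kappa'_u)$. By \eqref{inMu} and the choice of $x$, every $r_e$ lies in $(R\cap M_p)+M'$. Hence so does $m$. Since $M_p\cap M'=0$, we get $m\in R$.

\emph{Conclusion.} Start with $U=((V\otimes V')/R)\oplus\F_2^{E(\Omega)}$ and $[v,v']=v\otimes v'+R$. Let $U_x$ and $C_w$ be the images of $M_x$ and $V\otimes W'+w\otimes V'$. On the first summand, Step 2 allows us to choose $\lambda_e$ vanishing on $U_x+U_y$ and satisfying (3). On the second summand let $\lambda_e$ be the $e$-th coordinate, which makes the $\lambda_e$ independent. By Steps 2 and 3, Lemma \ref{complete} applies.
\end{proof}

\section{Translations that depend on an orbit}\label{sec:twist}

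Keep $V$ as above. Let $X=\bigsqcup_xV/T_x$, and let $\mathcal O$ be the set of $V$-orbits on $E(X)$. Let $A$ and $P$ be abelian $2$-groups, and let $\psi=(\psi_o)_{o\in\mathcal O}$ be a family of homomorphisms $A\to P$. Then $V\times A$ acts on $E(X)\times P$ by
\[(v,a)(\sigma,p)=(v\sigma,\ p+\psi_o(a))\qquad(\sigma\in o).\]
Call $\psi$ \emph{realizable} if some extension of the system $(V\times A,X,W)$ realizes this action. Here $A$ acts trivially on $X$.

\begin{proposition}\label{twist}
Let $\Lambda=\Z/2^n$. If $P$ is a free $\Lambda$-module, every family $\psi$ is realizable.
\end{proposition}

\begin{proof}
Three operations preserve realizability.
\begin{itemize}
\item[(i)] Direct sums of families. Take the fibre products of the groups over $V$, of the sharp sets over $W$, and of the sets acted upon over $X$.
\item[(ii)] Precomposition with a homomorphism $A'\to A$. Replace the realizing group $J$ by $J\times_AA'$, acting on the same set.
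\item[(iii)] Cancellation. Suppose $A=A'\times A''$ and all $\psi_o$ restrict to the same injection $\iota$ on $A''$. Then the same extension realizes the induced family $A'\to P/\iota A''$.
\end{itemize}

Fix $o_0\in\mathcal O$, lying over the edge $e_0$. Let $\theta:\mathcal O\to\{0,1\}$ be its indicator function. Put
\[S=\F_2[\eps,\eta]/(\eps,\eta)^{2^n},\qquad\m=(\eps,\eta),\qquad
\bar S=S/\m^{2^n-1},\qquad R=\F_2[\eps]/(\eps^{2^n})\subseteq S.\]
For $i\in\{0,1\}$ let $\ev_i:S\to R$ be the $R$-algebra map with $\eta\mapsto i\eps$. Multiplication by $\eta+i\eps$ is an injection $\bar S\to\m$ with image $\ker\ev_i$.

\emph{Claim. The family $\ev_{\theta(o)}:S^\times\to R^\times$ is realizable.}

Take the data of Lemma \ref{bracket} for $e_0$. As the $\lambda_e$ are independent, part (3) of that lemma lets us choose $u_x,u'_x\in U$ such that, for all $e=\{x,y\}$ and $v,\bar v\in V$,
\begin{equation}\label{theta}
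\lambda_e(u_x+u_y)=1,\qquad\lambda_e(u'_x+u'_y+[v+\bar v,z_e])=\theta(o),
\end{equation}
where $o$ is the orbit of $(v+T_x,\bar v+T_y)$.

Consider the $S$-module $M=(V'\otimes\bar S)\oplus(U\otimes\m)$. Let $V$ act trivially on the second summand, and on the first by
\[v(v'\otimes s)=v'\otimes s+[v,v']\otimes\eps s.\]
This action is $S$-linear. Define $S$-submodules
\begin{align*}
M_x&=\{v'\otimes s+\mu(v')(u_x\otimes\eta s+u'_x\otimes\eps s):v'\in T'_x,\ s\in\bar S\}_{\rm span}+U_x\otimes\m,\\
M^w&=(W'\otimes\bar S)\oplus(C_w\otimes\m).
\end{align*}
Then $M=M_x\oplus M^w$, and $T_x$ preserves $M_x$. In the $2$-group $J=M\rtimes(V\times S^\times)$ put
\begin{align*}
H_x&=\{(m+u_x\otimes(a-1),v,a):m\in M_x,\ v\in T_x,\ a\in S^\times\},\\
K&=\{(m,w,1):w\in W,\ m\in M^w\}.
\end{align*}
Each $H_x$ is a subgroup. By Lemma \ref{bracket}(2), $w$ acts trivially on $M^w$, the space $M^w$ is $V$-invariant, and $(w-1)M\subseteq M^w$. Hence $K$ is invariant under conjugation and its elements square to $1$. Since $V=W\oplus T_x$ and $M=M^w\oplus M_x$, the set $K$ is a transversal of each $H_x$. Thus $(J,\bigsqcup_xJ/H_x,K)$ is an extension of $(V\times S^\times,X,W)$, with kernel $M$.

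The pairs lying over $(v+T_x,\bar v+T_y)\in o$ are the pairs $(mvH_x,\bar m\bar vH_y)$ with $m,\bar m\in M$. As an $M$-set they form $M/vM_x\times M/\bar vM_y$.

Take an element of $vM_x$ and an element of $\bar vM_y$ with the same component in $V'\otimes\bar S$. That component is $z_e\otimes s$ for some $s\in\bar S$, and every $s$ can occur. By \eqref{theta}, $\lambda_e\otimes1$ maps the sum of the two elements to $(\eta+\theta(o)\eps)s$. Together with $\ker\lambda_e=U_x\oplus U_y$, this gives
\[vM_x\cap\bar vM_y=0,\qquad
(vM_x+\bar vM_y)\cap(U\otimes\m)=\ker(\lambda_e\otimes\ev_{\theta(o)}).\]
The first equation says that $M$ acts freely on the pairs. Also $vM_x+\bar vM_y$ projects onto $V'\otimes\bar S$. So $\lambda_e\otimes\ev_{\theta(o)}$ extends uniquely to a linear surjection $\Phi_{v,\bar v}:M\to\eps R$ with kernel $vM_x+\bar vM_y$. This map is $S$-linear when $S$ acts on $R$ through $\ev_{\theta(o)}$.

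The $M$-orbits of our pairs are therefore classified by
\[\delta=1+\Phi_{v,\bar v}(m+\bar m)\in R^\times.\]
By the uniqueness of $\Phi$, the group $V$ preserves $\delta$. An element $a\in S^\times$ replaces $m$ by $am+u_x\otimes(a-1)$ and $\bar m$ by $a\bar m+u_y\otimes(a-1)$. By \eqref{theta}, it multiplies $\delta$ by $\ev_{\theta(o)}(a)$. This proves the claim.

The element $1+\eps$ has order $2^n$, the exponent of $R^\times$. Hence $R^\times=\langle1+\eps\rangle\times R_1$ for some subgroup $R_1$. Precompose the family of the claim with
\[\Lambda\times R^\times\to S^\times,\qquad(i,a)\mapsto(1+\eta)^ia,\]
and cancel $R_1$. This shows that the family $\Lambda^2\to\Lambda$, $(i,j)\mapsto\theta(o)i+j$, is realizable.

Now let $\psi$ be any family with $P=\Lambda$. Take the direct sum of the families just obtained, over all $o_0\in\mathcal O$. Let $\Sigma\le\Lambda^{\mathcal O}$ consist of the vectors with coordinate sum zero. Precompose with
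\[A\times\Sigma\to\Lambda^{\mathcal O}\times\Lambda^{\mathcal O},\qquad(a,j)\mapsto((\psi_oa)_o,j),\]
and cancel $\Sigma$. The result is $\psi$. The case $P=\Lambda^a$ follows by (i) and (ii).
\end{proof}

\section{The construction for $\PGL_2(q)$}\label{sec:pgl}

Let $q=2^n+1$ be admissible, so $n\ge2$. Put $G=\PGL_2(q)$, $\Omega=\F_q\cup\{\infty\}$, $e=\{0,\infty\}$ and $\Lambda=\Z/2^n$. We use the following standard facts.

The involutions outside $\PSL_2(q)$, called \emph{outer}, form one conjugacy class. They generate $G$ and fix no point of $\Omega$. The stabilizer $N$ of $e$ is dihedral of order $2^{n+1}$. Its outer involutions are the maps $x\mapsto a/x$ with $a$ a nonsquare. We call these \emph{reflections}. They are conjugate in $N$.

Fix a reflection $t:x\mapsto a_0/x$. Let $c$ be multiplication by a generator of $\F_q^\times$, and put $z=c^{2^{n-1}}$, so that $zx=-x$. The reflections generate $D=\langle c^2,t\rangle$. This group has index $2$ in $N$, contains $z$, and acts regularly on $\F_q^\times$. Finally, $C_G(t)=O\rtimes\langle t,z\rangle$ with $O$ cyclic of odd order $(q+1)/2$. The group $O$ fixes both fixed points of $t$ in $\F_{q^2}$.

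\subsection{Two affine actions}
We use the following construction twice. Let $Y$ be an affine $G$-space with translation module $I$ and base point $y_0$. Let $\pi:P\to I$ be a surjection of $G$-modules, and let $B$ be a further $G$-module. Then
\[\Gamma=\{(f,b,g)\in(P\oplus B)\rtimes G:\ \pi f=gy_0-y_0\}\]
is an extension of $A=\ker\pi\oplus B$ by $G$. If $\psi:B\to P$ is equivariant for a subgroup of $G$, the preimage of that subgroup in $\Gamma$ acts on $P$ by
\[(f,b,g)p=gp+f+\psi b.\]
The map $p\mapsto y_0+\pi p$ identifies the set of $A$-orbits equivariantly with $Y/\pi\psi B$. Every point has the same stabilizer
\[A^\circ=\{(f,b)\in A:f+\psi b=0\}\]
in $A$, and $A^\circ$ projects isomorphically onto $\ker\pi\psi\le B$. The subscripts $1$ and $2$ will distinguish the two instances.

\subsubsection*{First action}
Let $\mathcal H=\F_{q^2}\setminus\F_q$, and let $B_1=\F_2[\mathcal H]$ be the permutation module. Let $Y_1$ and $I_1$ consist of its vectors of odd and even weight, respectively. Let $\pi_1:P_1\to I_1$ be a surjection from a free $\F_2G$-module.

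Put $h_i=c^i\sqrt{a_0}$ for $i$ modulo $2^n$, and take $h_0$ as base point. Then $th_i=h_{-i}$, and $N$ acts freely on the rest of $\mathcal H$. Define an $N$-homomorphism $\phi:B_1\to I_1$ by
\[\phi(h_i)=h_{i-1}+h_{i+1},\qquad\phi(gh)=gh+gh_0\quad(g\in N),\]
where $h$ runs over representatives of the free orbits. Since $\phi(h_0)=(1+t)(h_0+h_1)$, the map $\phi$ lifts to an $N$-homomorphism $\psi_1:B_1\to P_1$.

The set $Y_1/\phi B_1$ has two points, represented by $h_0$ and $h_1$. As an $N$-set it is $N/D$. Let $P_1^0\subseteq P_1$ be the $A_1$-orbit of $0$. The kernel of $\phi$ is spanned by $\sum_{i\text{ even}}h_i$ and $\sum_{i\text{ odd}}h_i$. Hence $A_1^\circ$ is $N$-invariant and is centralized by $D$.

\subsubsection*{Second action}
Identify $\F_q^\times$ with $\Lambda$. Consider all ways of choosing a nonzero tangent vector to the projective line at every point of $\Omega$. They form an affine $G$-space $\widehat Y$ whose translation module is the permutation module $\Lambda[\Omega]$. Let $I_2\le\Lambda[\Omega]$ consist of the vectors with coordinate sum zero.

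As $t$ acts freely on $\Omega$, it fixes some $y_0\in\widehat Y$. The group $G$ acts on $\widehat Y/I_2$ by translations. Since $t$ acts trivially there and its conjugates generate $G$, the set $Y_2=y_0+I_2$ is $G$-invariant. The element $z$ has no fixed point on $Y_2$, since it negates the tangent vectors at $0$.

Restriction of coordinates maps $I_2$ onto $\Lambda[\F_q^\times]\cong\Lambda D$. So as a $D$-module
\[I_2=\Lambda([0]-[\infty])\oplus I_*,\qquad I_*\cong\Lambda D.\]
Identify $Y_2/I_*$ with $\Lambda$, taking $y_0$ to $0$. Then $t$ acts as $-1$, and $c^2$ acts as a translation. A fixed point of an involution of $D$ on $Y_2/I_*$ lifts to a fixed point on $Y_2$, because $I_*$ is free and so has trivial first cohomology. Hence $z$ acts nontrivially on $Y_2/I_*$, and $c^2$ translates by an element of order $2^{n-1}$. The reflections therefore act as the $2^{n-1}$ maps $x\mapsto2i-x$. It follows that
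\begin{equation}\label{onereflection}
\text{each point stabilizer of $D$ on $Y_2/I_*$ is generated by one reflection.}
\end{equation}

Let $\pi_2:P_2\to I_2$ be a surjection from a free $\Lambda G$-module. Let $\sgn:G\to\{\pm1\}$ have kernel $\PSL_2(q)$, and let $B_2$ be $I_2$ with its action multiplied by $\sgn$. Restriction of coordinates gives a surjection of $D$-modules $B_2\to\Lambda D$. Its kernel $\Lambda([0]-[\infty])$ is $N$-invariant, and because of the twist it is centralized by $D$.

Let $\psi_2:B_2\to P_2$ be this surjection followed by a lift of an isomorphism $\Lambda D\to I_*$. Then $\pi_2\psi_2B_2=I_*$. Moreover $A_2^\circ=0\oplus\Lambda([0]-[\infty])$ is $N$-invariant and is centralized by $D$.

\begin{lemma}\label{local}
Let $i\in\{1,2\}$ and let $s$ be a reflection.
\begin{enumerate}
\item Let $p\in P_1^0$ if $i=1$, and $p\in P_2$ if $i=2$. If $s$ fixes the $A_i$-orbit of $p$, then some involution of $\Gamma_i$ over $s$ fixes $p$.
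\item $A_i^\circ\cap(1-s)A_i=0$.
\item $O$ acts trivially on $\{a\in A_i:(1+t)a=0\}/(1-t)A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to find an involution fixing some point of the orbit. For $i=1$ we may assume, by conjugation in $D$, that $s=t$ or $s=c^2t$. The elements $(0,0,t)$ and $(\psi_1h_1,h_1,c^2t)$ are involutions of $\Gamma_1$ fixing $0$. For $i=2$, the orbit contains a point $p'$ such that $s$ fixes $y_0+\pi_2p'$. Then $(p'-sp',0,s)$ is an involution of $\Gamma_2$ fixing $p'$.

(2) Suppose $(1-s)(f,b)\in A_i^\circ$. It suffices to show $sb=b$. The vector $f+\psi_ib$ is fixed by $s$, so it lies in $(1+s)P_i$. Hence $\pi_i\psi_ib\in(1+s)I_i$.

For $i=2$, it follows that $s$ fixes the image of $b$ in $\Lambda D$. As a $D$-module, $B_2$ is the direct sum of $\Lambda D$ and a trivial module. So $sb=b$.

For $i=1$ we may assume, by conjugation in $N$, that $s=t$. We have $(1+t)b\in\ker\phi$. So the part of $b$ supported on the free $N$-orbits is fixed by $t$, and therefore lies in $(1+t)B_1$. After subtracting it, $b=\sum_jb_jh_j$ and $\phi b\in(1+t)B_1$. The coefficient of $h_0$ in $\phi b$, namely $b_1+b_{-1}$, is then zero. Thus $(1+t)b$ is an element of $\ker\phi$ with zero coefficients at $h_0$ and $h_1$. It is therefore zero.

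(3) Consider the $C_G(t)$-modules of $2$-power order for which $O$ acts trivially on all Tate cohomology groups of $\langle t\rangle$. If two terms of a short exact sequence have this property, so does the third, by the long exact sequence and coprime action.

The property holds for $P_1$, $P_2$, $\Lambda[\Omega]$ and the twist of $\Lambda[\Omega]$ by $\sgn$, whose Tate cohomology vanishes. It holds for modules centralized by $O$. It holds for $\F_2[\mathcal H]$, because $O$ fixes both fixed points of $t$ in $\mathcal H$. Hence it holds for $I_i$, $B_i$, $\ker\pi_i$ and $A_i$. The group in (3) is $\widehat H^{-1}(\langle t\rangle,A_i)$.
\end{proof}

\subsection{Selecting the involutions}
Put $\bar\Gamma=\Gamma_1\times_G\Gamma_2$, $A=A_1\oplus A_2$ and $A^\circ=A_1^\circ\oplus A_2^\circ$. Let $\bar N$ and $\bar D$ be the preimages of $N$ and $D$ in $\bar\Gamma$. Define
\[\bar\Delta=\bar\Gamma\times_{\bar D}(P_1^0\times P_2),\qquad
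\bar\Delta_e=\bar N\times_{\bar D}(P_1^0\times P_2)\subseteq\bar\Delta.\]

\begin{proposition}\label{select}
There is a conjugation-invariant set $\mathcal K$ of involutions of $\bar\Gamma$, all lying over outer involutions, such that every point of $\bar\Delta$ is fixed by exactly one element of $\mathcal K$.
\end{proposition}

\begin{proof}
By \eqref{onereflection} and Lemma \ref{local}(1), the stabilizer of any $\delta\in\bar\Delta_e$ is $A^\circ\times\langle\hat s\rangle$, where $\hat s$ is an involution over a reflection $s=s(\delta)$. The involutions of this stabilizer outside $A$ form the coset $A^\circ[2]\hat s$, where $A^\circ[2]=\{a\in A^\circ:2a=0\}$. By Lemma \ref{local}(2), no two of them are conjugate under $A$.

Let $\mathcal C$ be the set of $A$-conjugacy classes of involutions over $t$. It is an affine space under $\ker(1+t)/(1-t)A$, and $C_G(t)$ acts on it. Clearly $t$ acts trivially. By Lemma \ref{local}(3), $O$ acts by translations. As $|O|$ is odd, $O$ acts trivially as well.

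Call the orbits of $A^\circ[2]$ on $\mathcal C$ \emph{blocks}. Each $\delta\in\bar\Delta_e$ with $s(\delta)=t$ determines a block $\mathcal C(\delta)$, whose members correspond bijectively to the involutions over $t$ fixing $\delta$. If $\hat z$ is a lift of $z$, then $z\mathcal C(\delta)=\mathcal C(\hat z\delta)$.

We claim that $z\mathcal C(\delta)\ne\mathcal C(\delta)$. Otherwise an involution over $t$ fixes both $\delta$ and a point $\delta'\in A\hat z\delta$. Conjugating in $\bar N$, we may assume that both points lie in $P_1^0\times P_2$ and are fixed by an involution over some reflection $s$. The difference of their $P_2$-coordinates is fixed by $s$, so it lies in $(1+s)P_2$. As $s$ acts as $-1$ on $I_2/I_*$, the two points have the same image in $Y_2/I_*$. But $z$ has no fixed point there. This proves the claim.

We can therefore choose a $z$-invariant set $\mathcal C_0\subseteq\mathcal C$ containing exactly one member of each block $\mathcal C(\delta)$. It is $C_G(t)$-invariant. Let $\mathcal K$ consist of all $\bar\Gamma$-conjugates of the involutions in the classes of $\mathcal C_0$. The elements of $\mathcal K$ over $t$ are exactly those in the classes of $\mathcal C_0$. So the assertion holds for $\delta\in\bar\Delta_e$ with $s(\delta)=t$. Every $\bar\Gamma$-orbit on $\bar\Delta$ contains such a point.
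\end{proof}

\subsection{Realization}

\begin{theorem}\label{exist}
There are a $G$-system $(\Gamma^*,X^*,K_0)$ and a set $K_1\subseteq\Gamma^*$ of involutions lying over outer involutions, such that $K_0\cup K_1$ is sharp on $X^*$.
\end{theorem}

\begin{proof}
Start with the $G$-system $(\Gamma_1,\Omega,\{1\})$. Let $N_1$ be the preimage of $N$ in $\Gamma_1$. By Lemmas \ref{coind} and \ref{linear}, an extension $(\Gamma',X',W)$ realizes $\Gamma_1\times_{N_1}P_1$.

Let $V=\ker(\Gamma'\to G)$. By the construction in Lemma \ref{coind}, $V$ is a fibre product over $A_1$ of copies of a linear system from Lemma \ref{linear}. The maps to $A_1$ are composites of $\mu$ with automorphisms of $A_1$. The set $W$ is the product of the corresponding subspaces. So $(V,X',W)$ is a linear system, whose projections act componentwise.

This system is generic. Indeed, by Lemma \ref{linear}(1) the vectors $\kappa^{u,x}$ can be defined componentwise, and each $V_f$ projects injectively to every component. Thus (G2) is inherited from any one component. Also $V$ has two orbits on each $E_f(X')$, since $A_1$ has two orbits on $P_1$. Hence each $T_x+T_y$ is a hyperplane, and Proposition \ref{twist} applies to $V$.

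Next consider the $G$-system $(\Gamma'',X',W)$ with $\Gamma''=\Gamma'\times_G\Gamma_2$. Its kernel is $V\times A_2$. Let $N''$ and $D''$ be the preimages of $N$ and $D$. Let $E^0\subseteq E_e(X')$ be the $V$-orbit lying over $P_1^0$; its stabilizer is $D''$. Let $D''$ act on $P_2$ through $\Gamma_2$.

Choose a lift $\hat c\in N''$ of $c$. Identify $N''\times_{D''}(E^0\times P_2)$ with $E_e(X')\times P_2$ by
\[\hat c^{\,i}(\sigma,p)\longmapsto(\hat c^{\,i}\sigma,c^ip)\qquad(i=0,1).\]
The action then has the form required in Lemma \ref{coind}. The normal subgroup $V$ fixes the second coordinate. The normal subgroup $A_2$ translates it by a homomorphism that depends only on the $V$-orbit of the first coordinate. So the set $\Delta_1$ of Lemma \ref{coind} is realizable by Proposition \ref{twist}. We obtain an extension $(\Gamma^*,X^*,K_0)$ realizing $\Gamma''\times_{D''}(E^0\times P_2)$.

Combining the two steps, the kernel of $\Gamma^*\to\bar\Gamma$ acts freely on $E(X^*)$, with quotient $\bar\Delta$. Hence the stabilizer in $\Gamma^*$ of a pair in $E(X^*)$ maps isomorphically onto the stabilizer of its image in $\bar\Delta$.

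Let $K_1$ be the set of all involutions of $\Gamma^*$ whose image lies in the set $\mathcal K$ of Proposition \ref{select}. It is invariant under conjugation, and each pair in $E(X^*)$ is stabilized by exactly one element of $K_1$. That element interchanges the two points, because an outer involution fixes no point of $\Omega$. Two points in the same fibre are joined by exactly one element of $K_0$ and by no element of $K_1$. So $K_0\cup K_1$ is sharp.
\end{proof}

\section{Simple loops}\label{sec:simple}

Now let $G=\prod_{i=1}^r\PGL_2(q_i)$, with all $q_i$ admissible, act on the product $\Omega$ of the projective lines. Put $S_i=\PSL_2(q_i)\le G$. Every nontrivial normal subgroup of $G$ contains some $S_i$.

Let $Q$ be a Bol loop of exponent $2$, with identity $o$ and set of right translations $K$. A \emph{$G$-envelope} of $Q$ is a group $\Gamma\le\Sym(Q)$ containing and normalizing $K$, together with
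\begin{itemize}
\item a homomorphism $\Gamma\to G$, surjective on $\langle K\rangle$, whose kernel $J$ is a $2$-group;
\item an equivariant map $Q\to\Omega$,
\end{itemize}
such that no element of $K\setminus J$ fixes a point of $\Omega$. Say that $Q$ has \emph{type $G$} if it has a $G$-envelope. In that case $\RMlt(Q)$ is a $G$-envelope, $\overline{\RMlt}(Q)\cong G$, and $K\cap J$ is sharp on each fibre. For $r=1$, Theorem \ref{exist} provides a loop of type $G$.

Let $Q_0$ be a normal subloop of a loop $Q$ of type $G$. Write $L(Q_0)$ for the kernel of $\RMlt(Q)\to\RMlt(Q/Q_0)$. Its orbits are the cosets of $Q_0$, and $K\cap L(Q_0)$ consists of the right translations by elements of $Q_0$. There are two cases:
\begin{itemize}
\item $L(Q_0)\le J$. Then each coset of $Q_0$ lies in a fibre, and $Q/Q_0$ has type $G$.
\item The image of $L(Q_0)$ in $G$ contains some $S_i$.
\end{itemize}

\begin{lemma}\label{minimal}
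If $r=1$, a loop $Q$ of type $G$ of least order is simple.
\end{lemma}

\begin{proof}
Let $Q_0$ be a nontrivial normal subloop. By minimality we are in the second case, so $Q_0$ maps onto $\Omega$. Hence $K\cap L(Q_0)\not\subseteq J$. The normal subgroup generated by $K\cap L(Q_0)$ therefore maps onto $G$. It induces $\RMlt(Q_0)$ on $Q_0$, with kernel contained in $J$. So $Q_0$ has type $G$, and $Q_0=Q$.
\end{proof}

\subsection{An enlargement}
We now enlarge a loop by a module and twist the point stabilizer by a homomorphism. This kind of twist is taken from Nagy \cite[Section 5]{N}.

Let $\Gamma$ be a $G$-envelope of $Q$. Let $x_0\in\Omega$ be the image of $o$, and put $H=\Gamma_o$ and $B=G_{x_0}$. Then $H$ maps onto $B$. Let $Z$ be the group of elements of order at most $2$ in the centre of $J$. It is a $G$-module.

Take a field $F$ of order $2^m$ with an injection $\alpha:\Omega\to F$. Let $W=FG$ be the left regular module. Let $\alpha_x$ be the $F$-linear map on $W$ that multiplies the basis vector $g$ by $\alpha(g^{-1}x)$. Put
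\[V=W\oplus W,\qquad W_0=W\oplus0,\qquad T_x=\{(\alpha_xw,w):w\in W\}.\]
Then $gT_x=T_{gx}$, and $V=W_0\oplus T_x=T_x\oplus T_y$ for $x\ne y$. On each coset of $S_i$ the function $g\mapsto\alpha(g^{-1}x)$ is nonconstant. Since $V/[V,S_i]=F[G/S_i]^2$, it follows that
\begin{equation}\label{span}
V=[V,S_i]+T_x.
\end{equation}

Let $f:T_{x_0}\to Z$ be any homomorphism of $\F_2B$-modules. Define
\begin{gather*}
\Gamma^+=V\rtimes\Gamma,\qquad H^+=\{vf(v)h:v\in T_{x_0},\ h\in H\},\qquad Q^+=\Gamma^+/H^+,\\
K^+=W_0(K\cap J)\ \cup\bigcup_{k\in K\setminus J}[V,k]k.
\end{gather*}

\begin{lemma}\label{enlarge}
The set $K^+$ is sharp on $Q^+$. The resulting loop has type $G$ and contains $Q$ as a subloop. No proper normal subloop of $Q^+$ contains $Q$.
\end{lemma}

\begin{proof}
The set $K^+$ is invariant under conjugation and its elements square to $1$. Since $V$ is a free module, $|[V,k]|=|W|$ for $k\in K\setminus J$. Thus $|K^+|=|W||Q|=|Q^+|$. It therefore suffices to join any two points by some element of $K^+$.

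There is a natural equivariant map $Q^+\to\bigsqcup_xV/T_x$. The preimage of the set of zero cosets is $\Gamma H^+/H^+$. We identify it with $Q$, as $\Gamma\cap H^+=H$.

Two points over distinct $x,y$ can be moved simultaneously into $Q$ by an element of $V$, because $V=T_x\oplus T_y$. They are therefore joined by a $V$-conjugate of an element of $K\setminus J$. For two points over the same $x$, an element of $W_0$ matches their images in $V/T_x$. The points with a given image form a $V$-translate of a fibre of $Q$. The set $K\cap J$ centralizes $V$, so it is transitive on this translate. Hence $K^+$ is sharp. It is now clear that $Q^+$ has type $G$ and that $Q$ is a subloop.

If a normal subloop $Q_0$ contains $Q$, then $L(Q_0)$ contains the image of $\langle K\rangle$. Since $\langle K^+\rangle\ge[V,G]$, it also contains the image of $[V,S_1,S_1]=[V,S_1]$. By \eqref{span}, it is transitive on $Q^+$. So $Q_0=Q^+$.
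\end{proof}

When $r=1$ we have $J\ne1$. Otherwise the fibres would be single points, and $K$ would contain the $(q_1-1)/2>1$ reflections interchanging $0$ and $\infty$. So $Z$ is a nontrivial normal subgroup of a transitive permutation group. In particular,
\begin{equation}\label{moves}
Z\text{ does not fix }o\qquad(r=1).
\end{equation}

\begin{proposition}\label{grow}
If $r=1$, every simple loop $Q$ of type $G$ embeds in a strictly larger simple loop of type $G$.
\end{proposition}

\begin{proof}
Write $q=q_1$. Keeping the map $Q\to\Omega$ fixed, choose a maximal $G$-envelope $\Gamma$. Let $Z_x$ be the stabilizer in $Z$ of a point over $x$. It fixes the whole fibre pointwise, as $J$ is transitive on the fibre. Write $|Z:Z_x|=2^d$. By \eqref{moves}, $d\ge1$.

We first show that $|Z|\le2^{3d}$. Let $u\in Z_0\cap Z_\infty$, and let $k\in K$ lie over a reflection. Then $uku$ and $k$ are elements of $K$ that agree on the fibre over $0$, so they are equal. Hence $D$ fixes $u$. Since $D$ is transitive on $\F_q^\times$, an element of $Z_0\cap Z_\infty\cap Z_1$ lies in every $Z_x$ and is trivial. The bound follows. Also $|K\cap Z|\le2^d$, by sharpness.

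The module $W$ is free of rank $m$ over $\F_2G$. So there are at most $2^{dm}2^{3dm}$ homomorphisms of $G$-modules $g:V\to Z$ with $g(W_0)\subseteq K$. On the other hand, $T_{x_0}$ is free of rank $(q+1)m$ over $\F_2B$. So there are $2^{(q+1)dm}$ homomorphisms of $B$-modules $T_{x_0}\to Z/Z_{x_0}$, and all of them lift to $Z$. As $q+1>4$, we can choose $f$ so that, modulo $Z_{x_0}$, it is not the restriction of any such $g$. Form $Q^+$ with this $f$.

Let $Q_0$ be a proper normal subloop of $Q^+$. By Lemma \ref{enlarge} and the simplicity of $Q$, the loop $Q$ embeds in $Q^+/Q_0$. So $\RMlt(Q^+/Q_0)$ is not a $2$-group, and the image of $L(Q_0)$ in $G$ does not contain $S_1$. Thus the cosets of $Q_0$ lie in fibres. This property passes to joins of normal subloops. Therefore $Q^+$ has a largest proper normal subloop. The quotient $Q^*$ by it is simple, has type $G$, and contains $Q$.

The group $H^+$ acts on $Q^+$ by loop automorphisms, and $\Gamma^+=K^+H^+$. So $\Gamma^+$ acts on $Q^*$. Suppose that $Q^*=Q$. The image of $\Gamma^+$ in $\Sym(Q)$ is then a $G$-envelope containing $\Gamma$, so it equals $\Gamma$. We obtain a retraction $g:\Gamma^+\to\Gamma$ with $g(K^+)=K$. The group $g(V)$ lies in $J$ and centralizes $J$. Hence $g$ restricts to a $G$-homomorphism $V\to Z$, and $g(W_0)\subseteq K$. For $v\in T_{x_0}$ the element $g(v)f(v)$ fixes $o$, so it lies in $Z_{x_0}$. This contradicts the choice of $f$.
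\end{proof}

\begin{proposition}\label{product}
For $1\le i\le r$ let $Q_i$ be a simple loop of type $\PGL_2(q_i)$. There is a simple loop of type $G$ in which every $Q_i$ embeds.
\end{proposition}

\begin{proof}
The loop $Q=\prod_iQ_i$ has the $G$-envelope $\Gamma=\prod_i\RMlt(Q_i)$. Its group $Z$ is the product of the corresponding groups for the $Q_i$. Take $F$ large enough that there is an $\F_2$-linear surjection $\ell:F\to Z$.

For each $i$ choose $g_{i1},g_{i2},g_{i3}\in S_i$ such that the points $g_{ij}^{-1}x_0$ differ from $x_0$ and from each other. The $3r$ cosets $Bg_{ij}$ are distinct. Identify $T_{x_0}$ with $W$ by the second coordinate. Define
\[f(\lambda bg_{i1})=b\,\ell(\lambda)\qquad(\lambda\in F,\ b\in B,\ 1\le i\le r),\]
and let $f$ vanish on the summands belonging to all other cosets of $B$.

For any $\lambda_1\in F$ there are $\lambda_2,\lambda_3\in F$ with
\[\sum_j\lambda_j=\sum_j\lambda_j\alpha(g_{ij}^{-1}x_0)=0.\]
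The element of $T_{x_0}$ given by $\sum_j\lambda_jg_{ij}$ then lies in $[V,S_i]$. Hence
\begin{equation}\label{onto}
f(T_{x_0}\cap[V,S_i])=Z\qquad\text{for all }i.
\end{equation}

Form $Q^+$ and let $Q_0$ be a maximal proper normal subloop. Suppose that the image of $L(Q_0)$ in $G$ contains some $S_i$. Then $L(Q_0)$ contains the image of $[V,S_i,S_i]=[V,S_i]$. For $v\in T_{x_0}$ we have $vo=f(v)o$. So \eqref{onto} gives $Zo\subseteq Q_0$. By \eqref{moves}, $Q_0$ meets every $Q_j$ nontrivially. It therefore contains every $Q_j$, and hence $Q$. This contradicts Lemma \ref{enlarge}.

Thus $Q_0$ lies in one fibre, and $Q^+/Q_0$ is a simple loop of type $G$. No $Q_i$ lies in one fibre. As $Q_i$ is simple, it embeds in $Q^+/Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exist} and Lemma \ref{minimal}, there is a simple loop of type $\PGL_2(q)$ for each admissible $q$. By Proposition \ref{grow}, there are such loops of arbitrarily large order. Proposition \ref{product} now gives arbitrarily large simple loops of type $\prod_i\PGL_2(q_i)$.
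\end{proof}

\end{document}
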